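# Steiner Point Removal for Doubling Terminals: Square-Root Bounds

Claude

*Autonomous unpublished manuscript*

## Abstract

We study Steiner Point Removal when the metric on the $k$ terminals has doubling dimension $\kappa$ and the rest of the graph is arbitrary. In this setting, Filtser, Krauthgamer and Trabelsi [SOSA 2019] reproved an $O(\kappa)$ bound for Metric $0$-Extension, whose clusters need not be connected, and raised the corresponding question for minors. We show that minors can preserve terminal distances much better than linearly in $\kappa$.

First, there is a random minor on the terminals with expected distortion $O(\sqrt{\kappa\log\kappa})$, which is optimal up to a factor $O(\log\kappa)$. Second, if $\rho$ bounds the edge weights and the distance from every vertex to the terminals, then a single minor $M$ satisfies $d_M\le O(\sqrt\kappa)\cdot(d_G+\rho)$ on all terminal pairs, and the factor $\sqrt\kappa$ is optimal. In particular, in every graph any one distance scale can be preserved with distortion $O(\sqrt{\log k})$, matching the known lower bound. Both results come from a partition into small connected clusters in which nearby vertices are few hops apart.

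## 1 Introduction

This paper is about terminal clustering in graphs. The input is a weighted graph $G=(V,E,w)$ with a set $K\subseteq V$ of $k$ terminals. A *terminal partition* divides $V$ into connected clusters, each containing exactly one terminal. Contracting the clusters gives the *induced minor* $M$ on $K$, in which an edge $\{t,t'\}$ has weight $d_G(t,t')$. Throughout, $\kappa\ge2$ is an upper bound on the doubling dimension of $(K,d_G)$. One can always take $\kappa=O(\log k)$.

**Steiner Point Removal (SPR).** An induced minor never shortens a terminal distance. It has *distortion* $\alpha$ if $d_M(t,t')\le\alpha\cdot d_G(t,t')$ for all terminals $t,t'$. A random minor has *expected distortion* $\alpha$ if
$$\forall t,t'\in K,\qquad \mathbb E[d_M(t,t')]\le\alpha\cdot d_G(t,t').$$
For trees the optimal distortion is $8$ [Gup01, CXKR06], and for graphs excluding a fixed minor it is $O(1)$ [CCL+24]. For general graphs, Filtser [Fil18] proved an $O(\log k)$ bound, following [KKN15, Che18]. Chen and Tan [CT24] proved a lower bound of $\Omega(\sqrt{\log k/\log\log k})$, which Chandrasekaran, Chekuri, Chen and Zhu [CCCZ26] raised to $\Omega(\sqrt{\log k})$.

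**Metric $0$-Extension (M0E).** Here one seeks a random retraction $f:V\to K$ with $\mathbb E[d_G(f(u),f(v))]\le\alpha\cdot d_G(u,v)$ for all vertices $u,v$. If the fibers of $f$ are connected, then summing along a shortest path shows that the induced minor has expected distortion $\alpha$. Englert et al. [EGK+14] obtained connected fibers with $\alpha=O(\log k)$, and with $\alpha=O(\beta\log\beta)$ when the entire graph is $\beta$-decomposable. Without connectivity, Lee and Naor [LN03] obtained $\alpha=O(\kappa)$.

Filtser, Krauthgamer and Trabelsi [FKT19] derived the bounds $8$, $O(\kappa)$ and $O(\log k)$ from one algorithm, Relaxed-Voronoi. They expressed the hope of improving the SPR bound when only the terminals are assumed to be doubling. That is the setting of this paper.

### 1.1 Algorithmic Framework

The analyses of Relaxed-Voronoi follow a shortest path and pay for the cluster boundaries that it crosses. We instead allow the route in the minor to leave the shortest path.

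Fix a parameter $q$, roughly $\sqrt\kappa$. We create small clusters in $O(q)$ rounds and give each cluster a *label*. Clusters with the same label are $O(q)$ hops apart, and only $e^{O(q)}$ labels appear near any uncovered vertex. For each pair of nearby labels we choose one short path joining them, called a *bridge*. There are locally only $e^{O(q)}$ bridges, so the new clusters can be chosen to let every bridge be traversed in $O(q)$ hops. Any short path is then replaced by $O(1)$ bridges and $O(1)$ trips within a label.

The difficulty is that the clusters must both protect the bridges and reach terminals. This leaves little control over which label a vertex receives, and the local number of labels can grow by a factor $e^{O(q)}$ in each round. We therefore thin the labels again in every round. A few randomly chosen labels advance far ahead and cover the vertices that are about to see too many labels.

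### 1.2 Our Contribution

**SPR at one scale.** Let $\rho$ bound the edge weights and the distances from vertices to $K$. Theorem 4.1 gives one minor with
$$d_M(t,t')\le O(\sqrt\kappa)\cdot\big(d_G(t,t')+\rho\big)\qquad\text{for all }t,t'\in K.$$
Thus the distortion is $O(\sqrt\kappa)$ whenever distinct terminals are $\Omega(\rho)$ apart. The instances of [CCCZ26] have this property, so the optimal distortion for this class is $\Theta(\sqrt\kappa)$, and $\Theta(\sqrt{\log k})$ in terms of $k$. In an arbitrary graph, any one distance scale can be preserved with distortion $O(\sqrt{\log k})$ (Corollary 4.2).

**SPR at all scales.** With no assumption besides the dimension of the terminals, Theorem 5.1 gives expected distortion $O(\sqrt{\kappa\log\kappa})$. For terminal distances, this is almost quadratically better than what the $O(\kappa)$ bound of [LN03, FKT19] would give even if its clusters were connected. It also improves on $O(\log k)$ for every value of $\kappa$. The exponent $1/2$ cannot be lowered (Section 6).

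**What is not proved.** The natural common strengthening is one minor with distortion $O(\sqrt\kappa)$ at all scales. We neither prove nor refute it. Section 5 separates the scales by a random threshold, and a fixed threshold may be crossed many times by a short path. Our bounds concern terminal distances, and do not bound the M0E stretch of arbitrary pairs. The proofs are existential, and the constants are not optimized.

### 1.3 Related Work

Partitions in which nearby vertices are few hops apart, and their scale-by-scale use for SPR, come from the scattering partitions of Filtser [Fil20] and the shortcut partitions of Chang et al. [CCL+24]. The thinning of labels is modeled on the spanner constructions of Baswana and Sen [BS07] and of Elkin and Neiman [EN17]. Bridges are protected using the random shifts of Miller, Peng and Xu [MPX13]. Random distance thresholds appear in [CKR04], and the reduction of a union of shortest paths to its branching vertices appears in [KNZ14].

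## 2 Preliminaries

Graphs are finite with positive edge weights, $G$ is connected, and logarithms are to base $2$. We write $D(v)=d_G(v,K)$, and $B(v,r)$ for a closed ball. A *cluster* is a connected vertex set, and its diameter is measured in its induced subgraph. Given disjoint clusters, $\mathrm{hop}(u,v)$ is the distance between the clusters of $u$ and $v$ in the unweighted graph of adjacent clusters.

A metric has doubling dimension at most $\kappa$ if each ball is covered by $2^\kappa$ balls of half its radius. We use the *packing property* [GKL03]: for $r\ge2$, a ball of radius $r\Delta$ contains at most $r^{O(\kappa)}$ terminals that are pairwise $\Delta$ apart. The center need not be a terminal, since it can be moved to one by doubling the radius. A $\Delta$-*net* is a maximal subset with pairwise distances greater than $\Delta$.

We break ties between paths by an infinitesimal perturbation, so the intersection of two shortest paths is a path or is empty. In a union of $m$ shortest paths, the *nodes* are the endpoints of the paths and of their pairwise intersections. There are $O(m^2)$ nodes. All other vertices have degree $2$, and *suppressing* them leaves a graph on the nodes.

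We use three known results.

**Theorem 2.1** ([Gup01, CXKR06]; Theorem 3.1 in [FKT19]). *Every weighted tree with at least one terminal has a terminal partition whose induced minor has distortion at most $8$.*

**Local lemma** [AS16]. Suppose each of finitely many events is determined by a set of independent variables, has probability at most $p$, and shares variables with at most $\Delta$ other events. If $ep(\Delta+1)\le1$, then with positive probability none of the events occurs.

**Chernoff bound.** A sum $Z$ of independent $[0,1]$-valued variables satisfies $\Pr[Z\ge t]\le2^{-t}$ for $t\ge6\,\mathbb E Z$.

## 3 Partitions with Few Hops

This section proves the partition theorem behind both upper bounds.

**Theorem 3.1.** *Let $q$ be an integer larger than a suitable absolute constant. Let $H$ be a graph with edge lengths at most $1$, a set $X$ of vertices called exits, and a set $S$ of vertices called sites. Suppose that for every vertex $v$ and every $r\ge2$,*
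$$d_H(v,X)\le1,\qquad d_H(v,S)\le q,\qquad |B(v,r)|\le r^{q^2},\qquad |S\cap B(v,rq)|\le r^{q^2}.$$
*Then $H$ has a partition into clusters of diameter $O(1)$, each containing an exit, such that $\mathrm{hop}(u,v)\le O(q)\cdot(1+d_H(u,v))$ for all $u,v$.*

The conclusion extends to every subdivision of $H$, by giving the interior of each subdivided edge to the cluster of one endpoint. Fix a shortest-path forest rooted at $X$, and call the path from $v$ to its root the *exit path* of $v$.

Section 3.1 gives two ways to create clusters, and Section 3.2 combines them into rounds. Section 3.3 bounds the number of labels, and Section 3.4 bounds the number of hops.

### 3.1 Creating Clusters

At any moment, $U$ denotes the set of vertices not yet covered by clusters. Every cluster has a label in $S$, which its vertices share. A path runs *through* $U$ if its internal vertices lie in $U$. We write $d_U$ for the distance in $H[U]$.

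To *lay bridges*, consider each pair of distinct labels. If some path through $U$ of length at most $41$ joins vertices with these two labels, choose one such path as a bridge.

We keep the internal vertices of each bridge divided into consecutive subpaths, called *segments*. A segment is either *open*, in which case it lies in $U$, or *closed*, in which case its first and last vertices lie in one cluster. Initially there is one open segment. *Closing* the subpath between two open vertices makes it one closed segment, absorbing or truncating the segments that it meets. This increases the number of segments by at most $2$. If a bridge ends up with $m$ segments, all closed, then its endpoints are at most $m+1$ hops apart.

The following procedure uses a parameter $\lambda=\Theta(q)$, fixed in Section 3.4.

> **Algorithm 1: Extend**
>
> **Input:** a radius $r\ge1$ and a set $Y\subseteq U$. Each $v\in Y$ comes with a set $F_v\subseteq U$ containing $v$, all of whose vertices are within distance $r$ of $v$ in $H[F_v]$. It also comes with a covered vertex adjacent to $F_v$, called its *anchor*.
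>
> 1. Choose a maximal family of sets $F_v$ at pairwise $d_U$-distance greater than $1$. These are the *seeds*. Each seed starts a cluster, with the label of its anchor.
> 2. Scan each open segment. On reaching a seed, close the subpath up to the last vertex of that segment in that seed, and continue. Split the remaining open segments greedily into vertex-disjoint *blocks* of length at most $1/\lambda$.
> 3. For $u\in U$ outside the seeds, let $d_F(u)$ be its distance to the seed $F$ along paths in $U$ that avoid the other seeds. For each block containing a vertex with $d_F\le2r$ for some seed $F$, *mark* one such seed.
> 4. Choose a shift $\sigma_F\in[-1,1]$ for each marked seed. Each $u\in U$ outside the seeds joins the marked seed maximizing the score $\sigma_F-d_F(u)$, provided that this score is at least $-2r-2$.
> 5. Each remaining vertex within $d_U$-distance $2r$ of the seeds follows a shortest-path forest toward the seeds, and joins the first cluster it meets.
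> 6. For each bridge, and for each new cluster in turn, close the subpath between the first and last open vertices in that cluster. Remove the new clusters from $U$.

**Lemma 3.2.** *Let $\lambda$ be large enough. Suppose every bridge has at most $\lambda^2$ segments, and for each $z\in U$ at most $e^{\lambda/4}$ bridges have an open vertex within $d_U$-distance $10r$ of $z$. Then the shifts can be chosen so that the following hold.*

1. *The new clusters cover $Y$. The cluster of a seed $F_v$ is connected and has radius at most $8r$ around $v$. In particular, each of its vertices has a path through the cluster to the anchor, of length at most $10r$.*
2. *A bridge with $m$ segments has $O(m+\lambda)$ segments afterwards.*

*Proof.* The first part holds for all shifts in $[-1,1]$ that produce no ties. If $u$ joins $F$ in step 4, then so does the next vertex on its shortest path to $F$, because no score increases faster along that edge than the score of $F$. This path has length at most $2r+3\le5r$. Step 5 adds at most $2r$, and the seed itself adds at most $r$. By maximality, each vertex of $Y$ is within distance $r+1\le2r$ of a seed, so it is covered.

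For the second part, note that a block within distance $2r$ of a seed is entirely covered in step 4. Hence step 5 covers no open vertex. An open segment of length $\ell$ meets at most $\ell+1$ seeds. So after step 2, a bridge $Q$ has $O(m)$ segments and at most $n$ blocks, for some $n$ with $\lambda\le n=O(m+\lambda)$.

Let $\mathcal F_Q$ consist of the marked seeds with $d_F\le5r$ somewhere on the blocks of $Q$. Let $N_Q$ count those that attain the largest finite score within $\mathcal F_Q$ at some vertex of these blocks. At most $N_Q$ new clusters meet the blocks, so it suffices to ensure that $N_Q<30n$.

For each marked seed $F$, take an independent Poisson process on $\mathbb R$ with intensity $\lambda e^{-\lambda t}\,dt$, and let $\sigma_F$ be its largest point. Then $\Pr[|\sigma_F|>1]\le2e^{-\lambda}$, and almost surely there are no ties. View the processes of $\mathcal F_Q$ as one process on $\mathcal F_Q\times\mathbb R$, with intensity measure $\nu$.

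Go over the blocks of $Q$, skipping those on which all scores are $-\infty$. For a block with first vertex $u$, expose the region $\{(F,t):t-d_F(u)\ge y\}$, decreasing $y$ until the region contains a point. Let $A$ be the union of the exposed regions. It contains at most $n$ points. Each exposure stops no later than its first new point. Thus, conditioned on the past, the measure it adds is dominated by an exponential variable of mean $1$.

Scores vary by at most $1/\lambda$ on a block. Hence every seed counted by $N_Q$ has a point in the region $A'$ obtained by shifting $A$ down by $2/\lambda$. We have $A\subseteq A'$ and $\nu(A')=e^2\nu(A)$. Conditioned on the exposure, the number of points in $A'\setminus A$ is Poisson with mean $(e^2-1)\nu(A)$. Since $(e^2-1)(e^{1/15}-1)<0.45$,
$$\mathbb E\big[e^{N_Q/15}\big]\le e^{n/15}\,\mathbb E\big[e^{0.45\,\nu(A)}\big]\le\big(e^{1/15}/0.55\big)^n\le e^n.$$
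By Markov's inequality, $\Pr[N_Q\ge30n]\le e^{-n}\le e^{-\lambda}$.

A seed belongs to $\mathcal F_Q$ for at most $e^{\lambda/4}$ bridges $Q$. Each seed in $\mathcal F_Q$ was marked by a block within distance $10r$ of the first vertex of a block of $Q$. Every bridge has $O(\lambda^2)$ blocks, so $|\mathcal F_Q|=O(\lambda^4e^{\lambda/4})$. Each of the events $N_Q\ge30n$ and $|\sigma_F|>1$ therefore shares variables with $O(\lambda^4e^{\lambda/2})$ others, and the local lemma applies. ∎

Away from the bridges, a simpler construction suffices.

**Lemma 3.3.** *Let $H'$ have edge lengths at most $1$. Suppose each vertex is within distance $1$ of a set $X'$ and within distance $n$ of a set $Y'$. Then $H'$ has a partition into clusters of diameter $O(1)$, each meeting $X'$ and each within $n$ hops of a cluster meeting $Y'$.*

*Proof.* Take a shortest-path forest rooted at $X'$. Let $L$ be the union of those trees that contain a vertex within distance $1$ of $Y'$. Inside $L$, every $v\in L$ has a path of length at most $1$ to $X'$ and a path of length at most $3$ to $Y'$. Let $F_v$ be their union. Choose a maximal disjoint family of these sets, and extend it to a partition of $L$ along a shortest-path forest in $H'[L]$. The resulting clusters have radius at most $6$ and meet both $X'$ and $Y'$.

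The graph $H'-L$ consists of whole trees of the first forest, and each of its vertices is within distance $n-1$, in $H'-L$, of a neighbor of $L$. Continue by induction, with the neighbors of $L$ in place of $Y'$. ∎

### 3.2 The Rounds

We use the parameters
$$c=480,\quad R=20c,\quad C=9c+20R,\quad a=C+c+5,\quad b=a-c-2,\quad J=4Cq.$$
All of them except $J$ are absolute constants. The rounds are numbered $i=0,1,\dots,3q-1$, and initially $U=V(H)$.

A site $s$ is *active* if some cluster has label $s$, and *dormant* if $s\in U$. An active site will always lie in a cluster with its own label. Sites that are neither active nor dormant play no further role. For $z\in U$ in round $i$, define $\delta(z,s)$ as follows.

- If $s$ is active, it is the length of a shortest path through $U$ from $z$ to a vertex labeled $s$.
- If $s$ is dormant, it is $d_U(z,s)+q-i$, which may be negative.

Each site has a counter $g(s)$, initially $0$, and is *exhausted* if $g(s)\ge J$. At the start of a round, each non-exhausted site receives an integer *reach* $\xi_s\le J$, chosen in Section 3.3. Exhausted sites have $\xi_s=-\infty$. If $s$ was active at the start of the round, then at its end we add $\max\{\xi_s,0\}$ to $g(s)$. Thus $g(s)<2J$ always.

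Call a vertex *deep* if its distance from the covered set at the start of the round exceeds $22$. For $W\subseteq U$, an *admissible path in $W$* from $z\in W$ to $s$ is defined as follows.

- For active $s$, it ends at a vertex labeled $s$, and its other vertices lie in $W$. Every vertex more than $c$ from its end, measured along the path, is deep. Its *cost* is its length.
- For dormant $s$, it ends at $s$, and all its vertices are deep and lie in $W$. Its *cost* is its length plus $q-i$.

For a covered set $T$, the operation Grow($T$) lays bridges and then calls Extend with $r=2$. Here $Y$ consists of the vertices of $U$ having a path of length at most $2$ through $U$ to $T$. The last vertex of that path is the anchor, and the rest of it is $F_v$. The new clusters are then added to $T$. Since edges have length at most $1$, a sequence of $\ell$ such operations covers every vertex that had a path of length at most $\ell$ through $U$ to $T$.

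> **Algorithm 2: One round**
>
> 1. **Choose zones.** Set $W=U$, and go over the sites in a fixed order. The *zone* $Z_s$ consists of the vertices with an admissible path to $s$ in the current $W$ of cost at most $\xi_s$. Remove from $W$ all vertices within $d_U$-distance $R$ of $Z_s$.
> 2. **Cover the zones.** Call Extend once, with $r=c$. Its set $Y$ consists of the vertices in zones of active sites whose path from step 1 has length at most $c$. That path supplies $F_v$ and the anchor. Then cover the rest of each zone by Lemma 3.3, as explained below.
> 3. **Cover their surroundings.** Starting with the set $T$ of vertices covered in step 2, perform Grow($T$) $R$ times.
> 4. **Advance everywhere.** Starting with the set $T$ of all covered vertices, perform Grow($T$) $22$ times.
> 5. **Connect to exits.** Let the *depth* of a vertex be its distance from the covered set at this moment. Make two calls to Extend with $r=2$, laying bridges before each. In the first, $Y$ is the set of vertices of depth in $(1,2]$. In the second, it is the set of still uncovered vertices of depth at most $1$. In both calls, a shortest path to the currently covered set supplies $F_v$ and the anchor. In the first call we also add the exit path of $v$ to $F_v$.

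To complete step 2, take the vertices of $Z_s$ left uncovered by Extend, all of which are deep. Add their exit paths, each stopped just before its first covered vertex, if it has one. Apply Lemma 3.3 to the induced graph, letting $X'$ consist of the exits and the vertices adjacent to a cluster just created by Extend. Let $Y'$ consist of the vertices adjacent to label $s$ if $s$ is active, and let $Y'=\{s\}$ if $s$ is dormant. The uncovered vertices of a path from step 1 all belong to $Z_s$. So we may take $n$ to be one more than the maximum length of these paths. The resulting clusters get label $s$.

The vertices receiving label $s$ in step 2 form the *core* of $s$. In the metric $d_U$ from the start of the round, the core lies within distance $8c$ of $Z_s$, and distinct zones are more than $20c$ apart. Hence the constructions for different sites do not interfere, and distinct cores are more than $1$ apart.

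We record five consequences of the construction. They use only the first part of Lemma 3.2.

**(P1)** Step 3 covers all vertices removed from $W$. Step 4 covers all vertices that are not deep.

**(P2)** Every bridge is affected by $O(1)$ calls to Extend, and by no application of Lemma 3.3.

Indeed, when a bridge is laid, its vertices are within distance $21$ of the covered set. They are therefore covered by the end of the next round. In that round, Lemma 3.3 is applied only within distance $1$ of deep vertices.

**(P3)** Every vertex receiving label $s$ during a round has one of the following two paths through the initial $U$:

- a path of length at most $C$ to $Z_s$;
- a path of length at most $c$ to a vertex labeled $s$ before the round, whose other vertices were covered in steps 4 and 5.

To see this, trace the anchors backwards. Steps 4 and 5 contribute at most $24\cdot20=c$, step 3 contributes at most $20R$, and the core contributes at most $8c$.

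**(P4)** Every cluster is within $O(1)$ hops of a cluster containing an exit.

In step 5, the clusters of the first call contain exits. After this call, every uncovered neighbor of a vertex of depth at most $1$ also has depth at most $1$. So the second call covers exactly its set $Y$. Afterwards, only clusters of the first call can be adjacent to $U$.

Thus at the start of each round, all clusters adjacent to $U$ contain exits. Every cluster created during the round contains an exit, or is adjacent to one of these clusters, or is adjacent to a cluster from an earlier operation of the round. A chain of the last kind has length $O(1)$.

**(P5)** Suppose no site is dormant in a round $i>q+a$. Then every vertex labeled $s$ is within distance $4J$ of $s$, and within $O(q)$ hops of $s$.

In the round that activates $s$, its paths from step 1 have length at most $J+a$. In later rounds their maximum lengths sum to at most $g(s)<2J$. Apart from these lengths, each round adds at most $C$ to the distance by (P3), and $O(1)$ to the number of hops by Lemma 3.3. Finally, $3J+a+3qC\le4J$.

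### 3.3 Counting Labels

**Lemma 3.4.** *The reaches can be chosen so that at the start of each round $i$,*
$$|\{s:\delta(z,s)\le j\}|\le e^{q(j+a)}\qquad\text{for all }z\in U,\ j\in\mathbb Z,\tag{1}$$
$$\sum_{s\in S\cap B(z,6J)}\min\{1,e^{q(g(s)-J)/2}\}\le(i+1)e^{q/2}\qquad\text{for all }z\in V(H).\tag{2}$$
*Moreover, at any moment, each $z\in U$ has $\delta(z,s)\le10c+41$ for only $e^{O(q)}$ active sites $s$. These statements hold for any choice of tie-free shifts in Extend.*

*Proof.* Initially all sites are dormant and $\delta(z,s)=d_H(z,s)+q$. The count in (1) is zero for $j<q$, and otherwise it is at most $(2j/q)^{q^2}\le e^{qj}$. The sum in (2) is at most $(24C)^{q^2}e^{-2Cq^2}\le1$.

Assume that (1) and (2) hold up to the start of round $i$. A dormant site has $\delta(s,s)=q-i$, so (1) forces $q-i\ge-a$. Hence (P5) applies through this round. Draw the reaches of the non-exhausted sites independently, with
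$$\Pr[\xi_s\ge j]=\min\{1,e^{-q(j+b)}\}\qquad\text{for all integers }j\le J.$$

**Bad events.** Below, $\delta$ and $U$ refer to the start of the round, $W^*$ is the set $W$ at the end of step 1, and $j$ is an integer.

- $E_1(z,j)$, for $z\in U$ and $-a\le j\le J$: we have $z\in W^*$, and more than $e^{q(j+b+1)}$ non-exhausted sites have an admissible path from $z$ in $W^*$ of cost at most $j$.
- $E_2(z,j)$, for $z\in U$ and $1\le j\le J$: more than $e^{q(j+a-1)}$ sites satisfy $\delta(z,s)\le j+\xi_s+C$.
- $E_3(z)$, for $z\in V(H)$: the sum in (2) increases by more than $e^{q/2}$.

For $E_1$, call the turn of a non-exhausted site $s$ a *trial* if $z$ has an admissible path to $s$ of cost at most $j$ in the current $W$. Whether a turn is a trial depends only on earlier reaches. In a trial, the event $\xi_s\ge j$ removes $z$ from $W$. Since $W$ only shrinks, $E_1$ requires the first $\lfloor e^{q(j+b+1)}\rfloor+1$ trials to fail. This is impossible if $j+b\le0$, and otherwise it has probability at most $\exp(-e^q)$.

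For $E_2$, group the sites by $t=\lceil\delta(z,s)\rceil$. By (1), the expected count is at most
$$\sum_{t=-a}^{2J+C}e^{q(t+a)}\,e^{-q(t-j-C+b)}\le3J\,e^{q(j+C+c+2)}\le e^{q(j+a-2)}.$$
For $E_3$, the expected increase is at most
$$(i+1)e^{q/2}\sum_{j\ge1}e^{-q(j+b)}e^{qj/2}\le1.$$
Both quantities are sums of independent $[0,1]$-valued variables. By the Chernoff bound, every bad event thus has probability at most $2^{-e^{q/2}}$.

**Dependencies.** Color the sites with $\chi\le(48C)^{q^2}$ colors, so that distinct sites within distance $12J$ have different colors. In step 1, process the sites in order of color. By (P5), the turn of $s$ reads and changes $W$ only inside $B(s,6J)$. So $Z_s$ depends only on the reaches within distance $12J\chi$ of $s$, and a bad event at $z$ depends only on those within distance $20J\chi$ of $z$.

Each event therefore shares variables with at most $O(J)(40J\chi)^{q^2}=e^{O(q^4)}$ others. By the local lemma we can fix reaches that avoid all bad events. This restores (2).

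**Restoring (1).** Let $\delta'$ denote the values at the start of the next round, and let $z$ be still uncovered. By (P5), a site with $\delta'(z,s)\le j$ lies within distance $j+4J$ of $z$. If $j>J-c$, there are at most $(9j/q)^{q^2}\le e^{qj}$ such sites. So assume $j\le J-c$, and divide these sites into three groups.

*Sites with an empty zone that were not exhausted.* By (P1), every vertex that is still uncovered is deep and lies in $W^*$. The vertices covered in steps 4 and 5 also lie in $W^*$. For active $s$, extend the path defining $\delta'(z,s)$ by the second path of (P3). For dormant $s$, use the path as it is. In both cases we obtain an admissible path in $W^*$ of cost at most $j+c$. If $j+c<-a$, there is no such site, by (1). Otherwise $E_1(z,j+c)$ does not occur, so there are at most $e^{q(j+c+b+1)}=e^{q(j+a-1)}$ of them.

*Sites with a nonempty zone.* These are now active, so they count only if $j\ge1$. By (P3),
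$$\delta(z,s)\le\delta'(z,s)+\xi_s+C.\tag{3}$$
For the second path of (P3), this uses that a previously active site with a nonempty zone has $\xi_s>0$. Since $E_2(z,j)$ does not occur, there are at most $e^{q(j+a-1)}$ such sites.

*Exhausted sites.* These too count only if $j\ge1$. Each contributes $1$ to (2), so there are at most $3qe^{q/2}\le e^{q(j+a-1)}$ of them.

The total is at most $3e^{q(j+a-1)}\le e^{q(j+a)}$, which proves (1).

Finally, (3) also holds with $\delta'$ evaluated at any moment after step 2. For an active site with an empty zone, $\delta$ drops by at most $c$ during the round. The last assertion of the lemma follows from (1) and the absence of $E_2(z,10c+41)$. ∎

### 3.4 Hop Analysis

*Proof of Theorem 3.1.* We first verify the hypotheses of Lemma 3.2. Every call has $r\le c$. Suppose a bridge has an open vertex within $d_U$-distance $10c$ of $z$. When it was laid, $U$ was only larger, so both its labels satisfied $\delta(z,\cdot)\le10c+41$. By (P2), the bridges that are still open were laid at $O(1)$ different moments. By Lemma 3.4 there are thus $e^{O(q)}$ such bridges, with a constant independent of $\lambda$. Choose $\lambda=\Theta(q)$ so that this number is at most $e^{\lambda/4}$.

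By (P2) and induction over the calls, every bridge always has $O(\lambda)\le\lambda^2$ segments. So Lemma 3.2 applies in every call.

No site is dormant after round $q+a$. Every vertex is within distance $q$ of a site, so step 4 covers all of $H$ within $q$ further rounds. At the end, the endpoints of every bridge are $O(q)$ hops apart. By (P5), the same is true of any two vertices whose labels are equal or are joined by a bridge.

Let $P$ be a path of length at most $1$. A *stage* is either step 2 of a round or one call to Extend in steps 3–5. Once a vertex of $P$ is covered, all of $P$ is covered by the end of the next round. Hence $P$ meets $O(1)$ stages. Consider the earliest one, and let $x,y$ be the first and last vertices of $P$ that it covers. Just before this stage, $P$ lies in $U$.

- If the stage is step 2, then $x$ and $y$ lie in the same core, since distinct cores are more than $1$ apart. So they have the same label.
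- Otherwise, their anchors are joined through $U$ by a walk of length at most $20+1+20=41$. So their labels are equal or are joined by a bridge.

In both cases $\mathrm{hop}(x,y)=O(q)$. The parts of $P$ before $x$ and after $y$ meet fewer stages. By induction on the number of stages, the endpoints of $P$ are $O(q)$ hops apart. A path of length $\ell$ is a concatenation of $O(1+\ell)$ paths of length at most $1$, which gives the hop bound.

It remains to provide the exits. Merge the clusters along a breadth-first forest rooted at the clusters that contain exits. By (P4) the diameters remain $O(1)$, and hop distances do not increase. ∎

## 4 SPR at One Scale

This section applies Theorem 3.1 to the short paths between the points of a net of terminals.

**Theorem 4.1.** *Suppose $(K,d_G)$ has doubling dimension at most $\kappa$, and that $D(v)\le\rho$ and $w(e)\le\rho$ for all vertices $v$ and edges $e$. Then $G$ has a terminal partition whose induced minor satisfies*
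$$\forall t,t'\in K,\qquad d_M(t,t')\le O(\sqrt\kappa)\cdot\big(d_G(t,t')+\rho\big).$$

*Proof.* Let $X$ be a $\rho$-net of $K$, so that every vertex is within distance $2\rho$ of $X$. Let $H$ be the union of the shortest paths between points of $X$ at distance at most $6\rho$, including the trivial paths. Measure lengths in $H$ in units of $6\rho$.

A shortest path in $G$ between $x,y\in X$ splits into at most $d_G(x,y)/\rho+1$ subpaths of length at most $2\rho$. Moving their endpoints to the nearest points of $X$ shows that
$$d_H(x,y)\le d_G(x,y)/\rho+1.\tag{4}$$

Let $q$ be a large constant multiple of $\sqrt\kappa$, rounded up, and let $S$ be a $(q-2)\rho$-net of $(X,d_G)$. By (4), every vertex of $H$ is within $q$ units of $S$. By packing, a ball of radius $rq$ in $H$ contains $r^{O(\kappa)}$ sites. A ball of radius $r$ meets $r^{O(\kappa)}$ of the paths, and hence contains $r^{O(\kappa)}$ nodes. After suppression, $H$ therefore satisfies the hypotheses of Theorem 3.1.

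Extend the resulting partition of $H$ to all of $V$ along a shortest-path forest rooted at $V(H)$. Each part is connected, has diameter $O(\rho)$, and contains a point of $X$. Apply Theorem 2.1 to a shortest-path spanning tree of each part, with the terminals that lie in it. Together these give a terminal partition of $G$. In its minor $M$, terminals in the same part or in adjacent parts are at distance $O(\rho)$.

Given terminals $t,t'$, choose $x,y\in X$ in their respective parts. Then $d_G(x,y)\le d_G(t,t')+O(\rho)$, and by (4),
$$d_M(t,t')\le O(\rho)\cdot(1+\mathrm{hop}(x,y))\le O(q)\cdot\big(d_G(t,t')+\rho\big).\qquad∎$$

**Corollary 4.2.** *For every graph with $k\ge2$ terminals and every $\rho>0$, there is an induced minor in which $d_M(t,t')\le O(\sqrt{\log k})\cdot\rho$ whenever $d_G(t,t')\le\rho$.*

*Proof.* Delete the vertices with $D(v)>\rho$ and the edges longer than $\rho$. All paths of length at most $\rho$ that end at a terminal survive. Apply Theorem 4.1 to each component, with $\kappa=O(\log k)$. Then attach the deleted vertices to the clusters, keeping the clusters connected. ∎

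## 5 SPR at All Scales

This section removes the parameter $\rho$, at the price of randomness and a factor $\sqrt{\log\kappa}$.

**Theorem 5.1.** *Suppose $(K,d_G)$ has doubling dimension at most $\kappa$. Then $G$ has a random terminal partition whose induced minor has expected distortion $O(\sqrt{\kappa\log\kappa})$.*

In Section 5.1 we keep locally few paths at each scale, cut them into levels, and partition each level. In Section 5.2 we bound the distortion. We use a small absolute constant $\varepsilon\le1/8$, fixed at the end. It affects the choice of $q$, but none of the hidden constants in Section 5.2.

### 5.1 Construction

Scale the weights so that distinct terminals are at least $1$ apart. Subdivide the edges so that those incident to terminals have length at most $\varepsilon/10$, and every other edge $\{u,v\}$ has length at most $\min\{D(u),D(v)\}/10$. A terminal partition of the subdivision restricts to one of the original graph with the same minor.

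Let $t(v)$ be the terminal closest to $v$. Call the shortest path from $v$ to $t(v)$ the *descent* of $v$, and let $p(v)$ be its second vertex. The descents form a forest.

**Links.** A *link of scale* $j\in\mathbb Z$ is a shortest path from $x$ to $y$, of length at most $2^{j-1}$, with $2^j\le D(x)<2^{j+1}$ and $t(x)\ne t(y)$. Along it, $2^{j-1}\le D\le\frac52 2^j$. Also $1\le d_G(t(x),t(y))\le5\cdot2^j$.

Fix an $\varepsilon2^j$-net of $K$. The *type* of the link is the ordered pair of net points closest to $t(x)$ and $t(y)$. For each scale, keep one link of every type that occurs. Also keep its two *tails*, which are the descents of its endpoints, stopped at the first vertex with $D\le\varepsilon2^j$. By the choice of subdivision, tails contain no terminal and have $D\ge\varepsilon2^{j-1}$ throughout. Let $G'$ be the union of the kept links and tails.

**Heights.** We choose *breakpoints* that divide $G'$ into paths, called *arcs*. Start with the nodes of $G'$. Add $O(\log(1/\varepsilon))$ vertices on each tail, so that each arc has length at most the minimum of $D$ on it. Then split each arc once more, at a vertex minimizing $D$. Now every arc attains its minimum at an endpoint.

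For an internal vertex $v$ of an arc, let $h(v)$ be the minimum of $D$ on that arc. For all other vertices let $h(v)=D(v)$. Then $D/2\le h\le D$. Along an arc with endpoints $x,y$, the total variation of $h$ is $|D(x)-D(y)|$. Hence the total variation of $h$ along a kept path is at most its length.

**Levels.** Draw $\theta$ uniformly from $[0,1)$; this is the only randomness. Define
$$V_i=\{v\notin K:\ 2^{i+\theta}\le h(v)<2^{i+1+\theta}\}.$$
The *drop* of a breakpoint $v\in V_i$ is the longest initial part of its descent that lies in $V_i$. Declare the last vertex $x$ of the drop to be an exit. Every vertex $u$ on the descent has $h(u)\le D(u)\le h(v)$, so $p(x)$ is a terminal or lies in a lower level.

Let $H_i$ be the union of $G'[V_i]$ and the drops in $V_i$, with lengths measured in units of $2^{i+2+\theta}$. It is a union of shortest paths, namely drops and parts of arcs. Each of them has length at most half a unit and contains a breakpoint in $V_i$. Thus every vertex of $H_i$ is within one unit of an exit.

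A kept path containing a vertex with $D=\Theta(2^i)$ has scale $i\pm O(\log(1/\varepsilon))$. Apply packing to the types of these paths. Since $\varepsilon$ is a constant, only $r^{O(\kappa)}$ of them meet a given ball of $G$ of radius $O(r)$ units. Consequently a ball of radius $r\ge2$ in $H_i$ meets $r^{O(\kappa)}$ arcs and drops, and contains $r^{O(\kappa)}$ nodes of $H_i$.

Take all nodes of $H_i$ as sites. Since $(rq)^{O(\kappa)}\le r^{O(\kappa\log q)}$, Theorem 3.1 applies, after suppression, with some
$$q=O\big(\sqrt{\kappa\log\kappa}\big).$$
Partition each $H_i$ accordingly.

**Assignment to terminals.** Define $f:V\to K$ by three rules.

- Each terminal is mapped to itself.
- A non-terminal $v$ outside all the $H_i$ has $f(v)=f(p(v))$.
- Each cluster of $H_i$ chooses one exit $x$ in it, and is mapped entirely to $f(p(x))$.

A vertex $v$ in the second rule lies outside $G'$, so $h(p(v))\le D(p(v))<D(v)=h(v)$. Thus the second rule decreases $D$ and does not raise the level, while the third strictly lowers the level. It follows that $f$ is well defined and that its fibers are connected. Following the rules from any vertex, we travel $O(2^i)$ in each level $i$ that we visit. Therefore
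$$d_G(v,f(v))=O(D(v)).\tag{5}$$
Let $M$ be the minor induced by $f$.

### 5.2 Distortion Analysis

Write $\Delta(u,v)=d_M(f(u),f(v))$. By (5), every edge $\{u,v\}$ between non-terminals, and every edge with $v=p(u)$, has $\Delta(u,v)=O(D(u))$. Each hop in $H_i$ thus costs $O(2^i)$. If $u,v$ are joined in $H_i$ by a path of length $\ell$, measured in $G$, then Theorem 3.1 gives
$$\Delta(u,v)\le O(q)\cdot(2^i+\ell).\tag{6}$$

**Lemma 5.2.** *If $u$ and $v$ lie on one kept link or tail of scale $j$, then $\mathbb E[\Delta(u,v)]=O(q2^j)$.*

*Proof.* Split the subpath from $u$ to $v$ at the edges whose endpoints lie in different levels. Each piece lies in one $H_i$. By (6),
$$\Delta(u,v)\le O(q)\cdot\Big(2^j+\sum_{\text{split edges }\{x,y\}}h(x)\Big).$$
For an edge $\{x,y\}$ of the path, $h(x)$ and $h(y)$ are within a constant factor. The edge is split with probability at most $|\log(h(x)/h(y))|$, so its expected contribution to the sum is $O(|h(x)-h(y)|)$. The total variation of $h$ along the kept path is $O(2^j)$. ∎

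The terminal $f(z)$ depends on $\theta$, so an inductive bound for fixed pairs of terminals cannot be applied to it. The next lemma replaces it by a fixed terminal.

**Lemma 5.3.** *For every non-terminal $z$ there is a terminal $\tau(z)$, independent of $\theta$, such that $d_G(z,\tau(z))=O(D(z))$ and $\mathbb E[\Delta(z,\tau(z))]=O(qD(z))$.*

*Proof.* Let $y$ be the first vertex on the descent of $z$ that is a terminal or lies on a kept link. We claim that $\Delta(z,y)=O(qD(z))$ for every $\theta$.

Consider a vertex $v$ preceding $y$. If $v$ is internal to an arc, then this arc lies on a tail, contains $p(v)$, and has $h(p(v))=h(v)$. Otherwise $h(p(v))<D(v)=h(v)$. So the levels are non-increasing from $z$ to $y$.

Moreover, if $v\in H_i$ and $p(v)\in V_i$, then the edge $\{v,p(v)\}$ belongs to $H_i$, because $v$ is internal to such an arc or lies on a drop. Within level $i$, the descent thus consists of vertices outside $H_i$, which cost nothing, followed by one path in $H_i$ of length $O(2^i)$. By (6), this level and the edge leaving it cost $O(q2^i)$. Summing over the levels proves the claim.

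If $y$ is a terminal, set $\tau(z)=y$. Otherwise $y$ lies on a kept link of some scale $j$, with $2^j\le2D(z)$. Follow the link to an endpoint, and then follow its tail to the last vertex $z'$. This has length $O(D(z))$, and expected cost $O(qD(z))$ by Lemma 5.2. Also $D(z')\le\varepsilon2^j\le D(z)/2$. Set $\tau(z)=\tau(z')$. The lengths and the expected costs sum geometrically. ∎

*Proof of Theorem 5.1.* We show that $\mathbb E[d_M(t,t')]\le\alpha d$ by induction on $d=d_G(t,t')$, for a suitable $\alpha=O(q)$. If the shortest path from $t$ to $t'$ has an internal terminal, use the triangle inequality and the induction hypothesis.

Otherwise, remove the first and last edges of this path. What remains runs from a vertex $x_0$ with $t(x_0)=t$ to a vertex $x_m$ with $t(x_m)=t'$. Divide it greedily. Given $x_l$, let $j_l=\lfloor\log D(x_l)\rfloor$, and let $x_{l+1}$ be the last vertex within distance $2^{j_l-1}$ of $x_l$. The edge following $x_{l+1}$ has length at most $2^{j_l-2}$, so each piece except the last has length at least $2^{j_l-2}$. Every piece has $2^{j_l}\le d$, and hence
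$$\sum_l2^{j_l}\le5d.\tag{7}$$

A piece with $t(x_l)=t(x_{l+1})$ needs no connection. Any other piece is a link of scale $j=j_l$. Take the kept link of the same type, and let $z,z'$ be the ends of its tails. By Lemmas 5.2 and 5.3,
$$\mathbb E[d_M(\tau(z),\tau(z'))]\le C_1q2^j.$$
The types agree, so $d_G(t(x_l),t(z))\le2\varepsilon2^j$. Since $D(z)\le\varepsilon2^j$, Lemma 5.3 gives $d_G(t(x_l),\tau(z))\le C_2\varepsilon2^j$. The same bound holds for $t(x_{l+1})$ and $\tau(z')$. Here $C_1$ and $C_2$ are absolute constants that do not depend on $\varepsilon$.

Fix $\varepsilon\le1/(20C_2)$. These two terminal pairs do not depend on $\theta$, and they are at distance less than $d$. By the induction hypothesis,
$$\mathbb E[d_M(t(x_l),t(x_{l+1}))]\le\Big(\frac\alpha{10}+C_1q\Big)2^{j_l}.$$
Summing with (7) gives $\mathbb E[d_M(t,t')]\le(\alpha/2+5C_1q)\,d$, which equals $\alpha d$ for $\alpha=10C_1q$. ∎

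## 6 Lower Bounds

This section explains how known constructions show that our bounds are tight or nearly tight.

Theorem 1 of [CCCZ26] gives, for arbitrarily large $k$, an instance in which every minor on the terminals has distortion $\Omega(\sqrt{\log k})$. It is a $3$-regular graph with unit edge lengths and girth at least $(\log k)/10$, with a terminal attached to each vertex by an edge of length $\rho=\lceil\sqrt{\log k}\rceil$. Distinct terminals are more than $2\rho$ apart, and the distorted pair can be taken at distance at most $3\rho$. Since we may take $\kappa=\lceil\log k\rceil$, Theorem 4.1 and Corollary 4.2 are optimal up to constant factors.

For random minors we use the counting argument of Chen and Tan [CT24]. We repeat it to show that it applies in expectation.

**Proposition 6.1.** *For arbitrarily large $\kappa$, some instance whose terminals have doubling dimension at most $\kappa$ requires expected distortion $\Omega(\sqrt{\kappa/\log\kappa})$.*

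*Proof.* Take a $3$-regular graph on $k$ vertices with unit lengths and girth at least $\gamma=(\log k)/10$. Set $s=\lceil\log4\gamma\rceil$, $m=\lfloor\sqrt{\gamma/(2s)}\rfloor$ and $L=ms$. Attach a terminal to each vertex by an edge of length $L$. Let $P$ be a uniformly random path with $L$ edges in the $3$-regular graph, and let $t,t'$ be the terminals at its ends, so that $d_G(t,t')=3L$. Divide $P$ into $m$ pieces. Each piece is uniform among the $3k2^{s-2}\ge3k\gamma$ paths with $s$ edges.

Fix a minor $M$, which has at most $3k$ edges. Replace each edge of weight less than $\gamma/2$ by a shortest path in $G$. These paths contain at most $3k\gamma/2$ of the possible pieces. So the number $Z$ of pieces of $P$ contained in none of them has $\mathbb E Z\ge m/2$.

Consider a $t$–$t'$ path in $M$ of weight less than $\gamma/2$. The corresponding shortest paths, together with $P$, contain no cycle. They therefore cover $P$, and each meets it in a subpath or not at all. Each of the $Z$ pieces has an endpoint of such a subpath in its interior. So the path in $M$ has at least $Z/2$ edges, each of weight at least $2L$.

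Thus $d_M(t,t')\ge\min\{\gamma/2,LZ\}=LZ$, and the average distortion over $P$ is at least $m/6$. This holds for every minor, so under any distribution over minors some pair has expected distortion at least $m/6$. Take $\kappa=\lceil\log k\rceil$. ∎

## References

[AS16] N. Alon and J. Spencer. *The Probabilistic Method*, 4th edition. Wiley, 2016.

[BS07] S. Baswana and S. Sen. A simple and linear time randomized algorithm for computing sparse spanners in weighted graphs. *Random Structures & Algorithms*, 30(4), 2007.

[CCCZ26] K. Chandrasekaran, C. Chekuri, Q. Chen and W. Zhu. Improved lower bound for Steiner point removal. arXiv:2610.00177, 2026.

[CCL+24] H.-C. Chang, J. Conroy, H. Le, L. Milenković, S. Solomon and C. Than. Shortcut partitions in minor-free graphs: Steiner point removal, distance oracles, tree covers, and more. In *SODA*, 2024.

[Che18] Y. K. Cheung. Steiner point removal – distant terminals don't (really) bother. In *SODA*, 2018.

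[CKR04] G. Călinescu, H. Karloff and Y. Rabani. Approximation algorithms for the 0-extension problem. *SIAM J. Comput.*, 34(2), 2004.

[CT24] Y. Chen and Z. Tan. An $\tilde\Omega(\sqrt{\log|T|})$ lower bound for Steiner point removal. In *SODA*, 2024.

[CXKR06] T.-H. Chan, D. Xia, G. Konjevod and A. Richa. A tight lower bound for the Steiner point removal problem on trees. In *APPROX-RANDOM*, 2006.

[EGK+14] M. Englert, A. Gupta, R. Krauthgamer, H. Räcke, I. Talgam-Cohen and K. Talwar. Vertex sparsifiers: New results from old techniques. *SIAM J. Comput.*, 43(4), 2014.

[EN17] M. Elkin and O. Neiman. Efficient algorithms for constructing very sparse spanners and emulators. In *SODA*, 2017.

[Fil18] A. Filtser. Steiner point removal with distortion $O(\log k)$. In *SODA*, 2018.

[Fil20] A. Filtser. Scattering and sparse partitions, and their applications. In *ICALP*, 2020.

[FKT19] A. Filtser, R. Krauthgamer and O. Trabelsi. Relaxed Voronoi: A simple framework for terminal-clustering problems. In *SOSA*, 2019. arXiv:1809.00942.

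[GKL03] A. Gupta, R. Krauthgamer and J. R. Lee. Bounded geometries, fractals, and low-distortion embeddings. In *FOCS*, 2003.

[Gup01] A. Gupta. Steiner points in tree metrics don't (really) help. In *SODA*, 2001.

[KKN15] L. Kamma, R. Krauthgamer and H. L. Nguyen. Cutting corners cheaply, or how to remove Steiner points. *SIAM J. Comput.*, 44(4), 2015.

[KNZ14] R. Krauthgamer, H. L. Nguyen and T. Zondiner. Preserving terminal distances using minors. *SIAM J. Discrete Math.*, 28(1), 2014.

[LN03] J. R. Lee and A. Naor. Metric decomposition, smooth measures, and clustering. Unpublished manuscript, 2003.

[MPX13] G. L. Miller, R. Peng and S. C. Xu. Parallel graph decompositions using random shifts. In *SPAA*, 2013.
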